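\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\rn}{\mathbb R^n}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Torsion and distance to the boundary]{A sharp estimate for the torsional rigidity in terms of the distance to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, among all open sets of $\R^n$ with finite measure, the ratio between the torsional rigidity and the integral of the squared distance to the boundary is minimal exactly for disjoint unions of balls. For simply connected plane domains this is the sharp form of Avkhadiev's lower bound in the Saint-Venant problem, so far known under a convexity assumption. The result holds for the $p$-Laplacian as well. The proof dearranges the torsion function of the ball by means of the distance function, and compares with the ball the speed of a deformation which turns the torsion function into a power of the distance.
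\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a nonempty open set of finite measure, let $1<p<\infty$ and let $q=p/(p-1)$. We consider the torsion problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=1 & \mbox{in $\Omega$}\\[1ex]
u=0 & \mbox{on $\partial\Omega$.}
\end{array}
\right.
\end{equation}
Its weak solution $u\in W^{1,p}_0(\Omega)$ is the maximizer in
\begin{equation}\label{var}
T_p(\Omega)=\max_{v\in W^{1,p}_0(\Omega)}\left\{q\int_\Omega v\,dx-(q-1)\int_\Omega|\nabla v|^p\,dx\right\}=\int_\Omega u\,dx .
\end{equation}
The quantity $T(\Omega)=T_2(\Omega)$ is the torsional rigidity of $\Omega$. We set $d(x)=\dist(x,\rn\setminus\Omega)$.

Our goal is the inequality
\begin{equation}\label{goal}
T(\Omega)\ge\frac{n+1}{2n}\int_\Omega d^2\,dx,
\end{equation}
together with its counterpart for every $p$. It is an equality on balls, and we make no geometric or topological assumption on $\Omega$.

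The question comes from the Saint-Venant problem of finding a geometric quantity equivalent to $T$. Avkhadiev solved that problem in 1998 (see \cite{A}) by proving, for simply connected plane domains, that
\begin{equation}\label{avk}
\frac14\int_\Omega d^2\,dx\le T(\Omega)\le16\int_\Omega d^2\,dx .
\end{equation}
He works with $4T$, so that his constants read $1$ and $64$. The conjectured best constant on the left is $3/4$, the value for a disc. An inequality of Salahudinov \cite{S} for the conformal radius gives $3/8$. Comparisons of the same kind for general domains of $\rn$ were studied by Ba\~nuelos, van den Berg and Carroll \cite{BBC} and, for the $p$-Laplacian, by Brasco, Prinari and Zagati \cite{BPZ}. For an arbitrary open set, the pointwise bound $u\ge d^2/(2n)$ gives the constant $1/(2n)$, and the test function $d^2/4$ gives $1/4$.

Sharp results have been obtained for convex sets. In that class Makai \cite{M} proved that $T(\Omega)\le\int_\Omega d^2\,dx$ in the plane, and Prinari and Zagati \cite{PZ} extended his inequality to every dimension. In October 2026, Perelmuter \cite{Pe} proved the sharp lower bound for bounded convex domains of $\rn$. As far as we know, \eqref{goal} was open without convexity, even for simply connected plane domains.

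Our method has some resemblance to the one used by Bucur, Ferone, Nitsch and Trombetti \cite{BFNT} for the Robin eigenvalue, in the tradition of Payne and Weinberger \cite{PW}. They transplant the solution on the ball to $\Omega$ through the distance function, which they call a dearrangement. They then integrate an inequality, sharp on balls, along the inner parallel sets. Our argument also has two steps, and does not require convexity.

First, we let the radius of the model ball be the local value of $d$. In the plane, the resulting test function gives \eqref{goal} at once, with an exact remainder (Theorem \ref{plane}). Second, to treat every $n$ and $p$, we join $u$ to $d^q$ by a family of infimal convolutions. The sets on which this deformation is still moving coincide with the inner parallel sets on a ball. The arithmetic-geometric mean inequality gives the comparison with the ball. The estimate of the Jacobian in this step is that of the Aleksandrov-Bakelman-Pucci method, as used by Cabr\'e \cite{C} and Brendle \cite{Br}. Differentiating integrals of infimal convolutions, or energies of envelopes, is also a known device (see \cite{BGL}, \cite{BB}).

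In the last section we extend \eqref{goal} to manifolds with nonnegative Ricci curvature. We also show that the constant $16$ in \eqref{avk} can be lowered to $25/4$. Whether it was optimal is recorded as unknown in \cite{Pe}.

\section{Notation and preliminaries}

We write $|E|$ for the Lebesgue measure of $E$, $B(y,R)$ for the open ball with centre $y$ and radius $R$, and $\omega_n=|B(0,1)|$. We shall often use that $(p-1)(q-1)=1$, and we set
\[
a_*=n^{q-1},\qquad c_{n,q}=\frac{\Gamma(n+q)}{n^{q-1}\,\Gamma(q+1)\,\Gamma(n+1)} .
\]
In particular $c_{n,2}=(n+1)/(2n)$.

The next statement collects known facts. Positivity follows from the strong maximum principle, and the $C^1$ regularity is proved in \cite{To}. Smoothness away from critical points follows from uniformly elliptic theory. The last assertion is proved in \cite{L}. For $p=2$ all of them are elementary.

\begin{proposition}\label{reg}
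The solution $u$ of \eqref{P} is positive in $\Omega$ and belongs to $C^1(\Omega)$. It is smooth in $\Omega\setminus Z$, where $Z=\{x\in\Omega:\nabla u(x)=0\}$, and $|Z|=0$.
\end{proposition}

We always extend $u$ by zero outside $\Omega$. The extension is lower semicontinuous on $\rn$, whatever the regularity of $\partial\Omega$.

In $\Omega\setminus Z$ we define
\[
X=|\nabla u|^{p-2}\nabla u,\qquad M=DX=A(\nabla u)\,D^2u ,
\]
where $A(\xi)$ is the Hessian matrix of $|\xi|^p/p$. The field $X$ extends continuously by zero on $Z$. Since $A(\xi)$ is positive definite for $\xi\ne0$, the matrix $M$ is similar to the symmetric matrix $A^{1/2}D^2u\,A^{1/2}$. Hence $M$ is diagonalizable with real eigenvalues, and \eqref{P} reads
\begin{equation}\label{trace}
\tr M=-1 .
\end{equation}
The functions $|\xi|^p/p$ and $|z|^q/q$ are Legendre conjugate. Therefore the Hessian of the latter at $z=\pm|\xi|^{p-2}\xi$ is $A(\xi)^{-1}$.

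Finally, on the ball $B=B(y,R)$ the solution of \eqref{P} is
\begin{equation}\label{ball}
u_B(x)=\frac{R^q-|x-y|^q}{q\,a_*},
\end{equation}
and integration in polar coordinates gives
\begin{equation}\label{balleq}
T_p(B)=\frac{\omega_nR^{n+q}}{(n+q)\,a_*}=c_{n,q}\int_B(R-|x-y|)^q\,dx .
\end{equation}

\section{Main Result}

We dearrange the function \eqref{ball} onto $\Omega$ by setting
\begin{equation}\label{U}
U(x)=\sup_{y\in\rn}\frac{d(y)^q-|x-y|^q}{q\,a_*},\qquad x\in\rn .
\end{equation}
Thus $U$ is the upper envelope of the torsion functions of the balls $B(y,d(y))$, extended by zero. It depends only on the distance function.

For $a\ge0$ and $y\in\Omega$ we also define
\begin{equation}\label{Q}
Q(a,y)=\min_{x\in\rn}\left\{a\,u(x)+\frac{|x-y|^q}{q}\right\}.
\end{equation}
The minimum is attained, because the function in braces is lower semicontinuous and coercive. Being an infimum of affine functions of $a$, the map $a\mapsto Q(a,y)$ is concave. We denote its right derivative at $a>0$ by $m(a,y)$. Since $Q$ is upper semicontinuous in $(a,y)$, the function $m$ is Borel measurable.

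\begin{lemma}\label{ends}
We have $U\le u$ in $\rn$. For every $y\in\Omega$,
\begin{equation}\label{int}
\frac{d(y)^q}{q}=Q(a_*,y)=\int_0^{a_*}m(a,y)\,da .
\end{equation}
Moreover, if $x$ is a minimizer in \eqref{Q} and $a>0$, then $0\le m(a,y)\le u(x)$.
\end{lemma}

\begin{proof}
Let $y\in\Omega$ and $B=B(y,d(y))\subset\Omega$. The weak comparison principle gives $u\ge u_B$ in $B$. Since $u\ge0$ everywhere, we obtain
\[
a_*u(x)+\frac{|x-y|^q}{q}\ge\frac{d(y)^q}{q}\qquad\mbox{for all $x\in\rn$}.
\]
This inequality is trivial for $y\notin\Omega$, so $U\le u$. It is an equality when $x$ is a point of $\rn\setminus\Omega$ nearest to $y$, so $Q(a_*,y)=d(y)^q/q$.

The function $Q(\cdot,y)$ is concave and nondecreasing, and $0\le Q(a,y)\le a\,u(y)$. Hence it is Lipschitz on $[0,\infty[$ and vanishes at $0$, which gives \eqref{int}. Finally, if $x$ is a minimizer for $(a,y)$, then $Q(b,y)\le Q(a,y)+(b-a)u(x)$ for all $b>a$. Therefore $m(a,y)\le u(x)$.
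\end{proof}

The next lemma compares the speed of the deformation with its speed on a ball.

\begin{lemma}\label{speed}
For every $a\in\,]0,a_*[$,
\begin{equation}\label{key}
\int_\Omega m(a,y)\,dy\le\left(1-\frac{a^{p-1}}{n}\right)^n\int_\Omega u\,dx .
\end{equation}
If equality holds for some such $a$, then $M=-I/n$ in $\Omega\setminus Z$.
\end{lemma}

\begin{proof}
Consider the smooth map
\[
Y(x)=x+a^{p-1}X(x),\qquad x\in\Omega\setminus Z,
\]
and let $C$ be the set of points of $\Omega\setminus Z$ at which all the eigenvalues of $DY=I+a^{p-1}M$ are nonnegative. This set is relatively closed in $\Omega\setminus Z$.

Take $y\in\Omega\setminus Z$ with $m(a,y)>0$, and let $x$ be a minimizer in \eqref{Q}. By Lemma \ref{ends} we have $u(x)>0$, so that $x\in\Omega$. The first order condition at $x$ is
\[
a\nabla u(x)+|x-y|^{q-2}(x-y)=0,\qquad\mbox{that is}\qquad y=x+a^{p-1}X(x).
\]
If $x$ belonged to $Z$, we would get $y=x\in Z$. Hence $x\in\Omega\setminus Z$, $x\ne y$ and $y=Y(x)$. The second order condition is then available, and it reads
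\[
a\,D^2u(x)+A(a\nabla u(x))^{-1}\ge0 .
\]
Since $A(a\xi)=a^{p-2}A(\xi)$, this is equivalent to $I+a^{p-1}A^{1/2}D^2u\,A^{1/2}\ge0$, with $A=A(\nabla u(x))$. Thus $x\in C$.

Using Lemma \ref{ends} again, and recalling that $|Z|=0$, we conclude that
\[
m(a,y)\le\sum_{x\in C,\ Y(x)=y}u(x)\qquad\mbox{for almost every $y\in\Omega$}.
\]
The area formula now gives
\begin{equation}\label{area}
\int_\Omega m(a,y)\,dy\le\int_C u\,\det(I+a^{p-1}M)\,dx .
\end{equation}
On $C$, the arithmetic-geometric mean inequality and \eqref{trace} yield
\begin{equation}\label{amgm}
\det(I+a^{p-1}M)\le\left(1-\frac{a^{p-1}}{n}\right)^n ,
\end{equation}
and \eqref{key} follows.

Suppose that \eqref{key} is an equality. Both $u$ and the right-hand side of \eqref{amgm} are positive. So $|\Omega\setminus C|=0$, and \eqref{amgm} is an equality almost everywhere. At such points all the eigenvalues of $M$ equal $-1/n$, and $M=-I/n$ because $M$ is diagonalizable. By continuity this holds in all of $\Omega\setminus Z$.
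\end{proof}

We come to the main theorem.

\begin{theorem}\label{mainthm}
Let $\Omega\subset\rn$ be a nonempty open set of finite measure, let $1<p<\infty$ and $q=p/(p-1)$. Then
\begin{equation}\label{main}
T_p(\Omega)\ge c_{n,q}\int_\Omega d^q\,dx .
\end{equation}
Equality holds if and only if every connected component of $\Omega$ is a ball. In particular, \eqref{goal} holds.
\end{theorem}

\begin{remark}
The inequality extends to every open set $\Omega\ne\rn$, with both sides in $[0,+\infty]$, if $T_p(\Omega)$ is defined as the supremum in \eqref{var} over $C_c^\infty(\Omega)$. Indeed, $T_p(\Omega)\ge T_p(\Omega\cap B(0,R))$, and the distance functions of the sets $\Omega\cap B(0,R)$ increase to $d$ as $R\to\infty$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By \eqref{int}, Tonelli's theorem and \eqref{key},
\begin{equation}\label{chain}
\int_\Omega d^q\,dy=q\int_0^{a_*}\!\!\int_\Omega m(a,y)\,dy\,da\le q\,T_p(\Omega)\int_0^{a_*}\left(1-\frac{a^{p-1}}{n}\right)^nda .
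\end{equation}
The substitution $a=a_*s^{q-1}$ gives
\[
q\int_0^{a_*}\left(1-\frac{a^{p-1}}{n}\right)^nda=q(q-1)\,a_*\int_0^1s^{q-2}(1-s)^n\,ds=\frac1{c_{n,q}} .
\]
This proves \eqref{main}.

Both sides of \eqref{main} are additive over the components of $\Omega$. By \eqref{balleq}, equality holds if these components are balls. Conversely, if equality holds for $\Omega$, then it holds for each component, and we may suppose that $\Omega$ is connected. By \eqref{chain}, the inequality \eqref{key} is an equality for almost every $a$. Hence $DX=-I/n$ in $\Omega\setminus Z$.

Let $V$ be a component of $\Omega\setminus Z$. There is $x_0\in\rn$ such that $X(x)=-(x-x_0)/n$ in $V$, and $x_0\notin V$ since $X\neq0$ in $V$. At any point of $\partial V\cap\Omega$ the continuous field $X$ vanishes, so such a point must be $x_0$. Thus $V$ is open and relatively closed in the connected set $\Omega\setminus\{x_0\}$, and coincides with it. Integrating, and using $u>0$, we find a ball $B=B(x_0,R)$ such that $\Omega\subset B$ and $u=u_B$ in $\Omega$.

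The extension of $u$ by zero belongs to $W^{1,p}(\rn)$, while $u_B$ is positive and of class $C^1$ in $B$. Therefore $1_\Omega=u/u_B$ belongs to $W^{1,p}_{loc}(B)$, which forces $|B\setminus\Omega|=0$. It follows that $T_p(\Omega)=T_p(B)$. As \eqref{main} is an equality for both sets, we get
\[
\int_{\rn}\dist(x,\rn\setminus\Omega)^q\,dx=\int_{\rn}\dist(x,\rn\setminus B)^q\,dx .
\]
The two integrands are continuous and ordered, so they coincide. Hence $\Omega=B$.
\end{proof}

In the plane, the dearranged function can be inserted directly in \eqref{var}. This gives a second proof of \eqref{goal}, and identifies the deficit.

\begin{theorem}\label{plane}
Let $n=p=2$, and let $\Omega$ be a bounded open set. Then $U\in H^1_0(\Omega)$ and
\begin{equation}\label{id}
2\int_\Omega U\,dx-\int_\Omega|\nabla U|^2\,dx=\frac34\int_\Omega d^2\,dx .
\end{equation}
Consequently,
\begin{equation}\label{deficit}
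T(\Omega)=\frac34\int_\Omega d^2\,dx+\int_\Omega|\nabla(u-U)|^2\,dx .
\end{equation}
\end{theorem}

\begin{proof}
In this proof integrals are taken over $\R^2$, and for a continuous function $g\ge0$ we write
\[
Sg(y)=\min_{x\in\R^2}\left\{g(x)+\frac{|x-y|^2}{2}\right\}.
\]
Let $f=2U$, which is the supremum over $y$ of the functions $\frac12(d(y)^2-|x-y|^2)_+$. These functions are uniformly Lipschitz and vanish outside $\Omega$. Hence $f$ has the same properties, and $f\in H^1_0(\Omega)$. By \eqref{U}, $f+|x|^2/2$ is a supremum of affine functions, so it is convex. Also by \eqref{U}, we have $Sf\ge d^2/2$. Choosing as $x$ a point of $\R^2\setminus\Omega$ nearest to $y$, we see that $Sf=d^2/2$.

Let $g=(1-\varepsilon)f*\eta_\varepsilon$, where $\eta_\varepsilon$ is a standard mollifier and $0<\varepsilon<1$. Then $g\in C_c^\infty(\R^2)$ and $I+D^2g\ge\varepsilon I$. So $Y(x)=x+\nabla g(x)$ is a diffeomorphism of $\R^2$, and $Y^{-1}(y)$ is the minimizer in the definition of $Sg(y)$. Changing variables,
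\[
\int Sg=\int\Big(g+\frac12|\nabla g|^2\Big)\big(1+\Delta g+\det D^2g\big).
\]
Since $\nabla g$ has compact support, Stokes' theorem gives $\int|\nabla g|^2\det D^2g=0$. The cofactor matrix $\Delta g\,I-D^2g$ is divergence free, so two integrations by parts give
\[
\int g\det D^2g=-\frac12\int\big(|\nabla g|^2\Delta g-D^2g\,\nabla g\cdot\nabla g\big)=-\frac34\int|\nabla g|^2\Delta g .
\]
Therefore
\begin{equation}\label{smooth}
\int Sg=\int g-\frac12\int|\nabla g|^2+\frac13\int g\det D^2g=\frac23\int g-\frac16\int|\nabla g|^2+\frac13N_\varepsilon,
\end{equation}
where
\[
N_\varepsilon=\int g\det(I+D^2g)=\int g(Y^{-1}(y))\,dy .
\]

As $\varepsilon\to0$, we have $g\to f$ uniformly and in $H^1$, and $Sg\to Sf$ uniformly. Moreover $0\le g(Y^{-1}(y))\le Sg(y)\le g(y)$, so these functions are uniformly bounded and supported in a fixed ball. At almost every $y$ the Lipschitz function $Sf$ is differentiable. At such a point the minimizer $x$ in the definition of $Sf(y)$ is unique, since it satisfies $y-x=\nabla Sf(y)$. It is then the nearest point of $\R^2\setminus\Omega$, so $f(x)=0$. Uniqueness also implies $Y^{-1}(y)\to x$. By dominated convergence, $N_\varepsilon\to0$.

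In the limit, \eqref{smooth} becomes
\[
\frac12\int d^2=\frac43\int U-\frac23\int|\nabla U|^2,
\]
which is \eqref{id}. Since $\int\nabla u\cdot\nabla U=\int U$ and $\int|\nabla u|^2=T(\Omega)$, we obtain \eqref{deficit}.
\end{proof}

\begin{remark}
For $p=2$ and $n\ge3$, the test function $U$ alone does not give \eqref{goal}. On a slab, per unit cross-section, we have $U=u/n$ and $T=\int d^2$. So $U$ yields the constant $(2n-1)/n^2$, which is smaller than $(n+1)/(2n)$.
\end{remark}

\section{Further remarks and open questions}

\noindent{\bf Riemannian manifolds.} For $p=2$, the proof of Theorem \ref{mainthm} needs only a lower bound on the Ricci curvature.

\begin{proposition}
Let $\mathcal M$ be a complete connected Riemannian manifold of dimension $n$ with nonnegative Ricci curvature. Let $\Omega\subset\mathcal M$ be a bounded open set with $\overline\Omega\ne\mathcal M$. Then \eqref{goal} holds.
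\end{proposition}

\begin{proof}
Define $Q$ and $m$ using the Riemannian distance. For $a>0$ and $x\in\Omega$ put $Y(x)=\exp_x(a\nabla u(x))$, and let $C$ be the Borel set of points $x\in\Omega$ such that
\[
a\,u(x)+\frac{a^2}2|\nabla u(x)|^2\le a\,u(z)+\frac12\dist(z,Y(x))^2\qquad\mbox{for all $z\in\mathcal M$}.
\]
If $x\in\Omega$ is a minimizer for $Q(a,y)$, the first variation formula shows that $y=Y(x)$ and $x\in C$.

For $x\in C$, let $P(t)$ be the matrix of Jacobi fields along $t\mapsto\exp_x(t\nabla u(x))$, in a parallel orthonormal frame, with $P(0)=I$ and $P'(0)=D^2u(x)$. By the second variation formula, $P(t)$ is invertible for $0\le t<a$ (see \cite[Section 2]{Br}). The matrix $P'P^{-1}$ is symmetric, so the Riccati equation and the curvature assumption give
\[
(\log\det P)''\le-\frac1n\big((\log\det P)'\big)^2 .
\]
Thus $(\det P)^{1/n}$ is concave on $[0,a]$, with value $1$ and slope $-1/n$ at $0$. Hence
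\[
0\le|\det DY(x)|^{1/n}\le1-\frac an\qquad\mbox{on $C$}.
\]
For $a<n$, the area formula gives \eqref{key} as before. For $a>n$ the set $C$ is empty, so all minimizers lie outside $\Omega$ and $Q(a,y)=d(y)^2/2$. By continuity in $a$, the identity \eqref{int} holds with $a_*=n$. We conclude as in \eqref{chain}.
\end{proof}

\medskip
\noindent{\bf The upper bound.} Some assumption on $\Omega$ is needed for an upper bound, because removing finitely many points leaves $T$ unchanged and can make $d$ uniformly small. For simply connected plane domains we can improve \eqref{avk} by an argument independent of Section 3.

\begin{proposition}\label{upper}
If $\Omega\subset\R^2$ is a simply connected domain of finite area, then
\begin{equation}\label{two}
\frac34\int_\Omega d^2\,dx\le T(\Omega)\le\frac{25}{4}\int_\Omega d^2\,dx .
\end{equation}
\end{proposition}

\begin{proof}
Only the second inequality remains to be proved. Let $\rho$ be the conformal radius of $\Omega$. It is defined by $\rho(F(z))=|F'(z)|(1-|z|^2)$, where $F$ is any conformal map of the unit disc onto $\Omega$. It satisfies $d\le\rho\le4d$ and Liouville's equation
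\begin{equation}\label{liou}
\rho\,\Delta\rho=|\nabla\rho|^2-4 .
\end{equation}
We use the bound
\begin{equation}\label{conf}
T(\Omega)\le\int_\Omega\rho^2\,dx
\end{equation}
from \cite{A}. It follows from the Cauchy-Schwarz inequality and the conformally invariant Hardy inequality $\int_\Omega v^2\rho^{-2}\,dx\le\int_\Omega|\nabla v|^2\,dx$, applied to $v=u$.

Fix $x\in\Omega$, and choose $F(z)=x+\rho(x)\,G(z)$ with $G(z)=z+a_2z^2+\cdots$. Differentiating the definition of $\rho$ at $z=0$ gives $|\nabla\rho(x)|=2|a_2|$. If $G$ omits the value $w$, then Bieberbach's inequality for $wG/(w-G)$ gives $|a_2+1/w|\le2$ (see \cite[Chapter 2]{D}). Hence $|w|\ge1/(2+|a_2|)$, which means that
\begin{equation}\label{koebe}
\rho\le\Big(2+\frac12|\nabla\rho|\Big)\,d\qquad\mbox{in $\Omega$}.
\end{equation}

The sets $\{\rho\ge\varepsilon\}$ are compact, because $\rho\le4d$ and the area is finite. We multiply \eqref{liou} by $(\rho-\varepsilon)_+^2$ and integrate by parts, obtaining
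\[
\int_\Omega\big((\rho-\varepsilon)_+^2+\rho(\rho-\varepsilon)_+\big)|\nabla\rho|^2\,dx=2\int_\Omega(\rho-\varepsilon)_+^2\,dx .
\]
Letting $\varepsilon\to0$ gives $\|\rho\nabla\rho\|_2=\|\rho\|_2$, where the norms are those of $L^2(\Omega)$. Multiplying \eqref{koebe} by $\rho$ and integrating, we get
\[
\|\rho\|_2^2\le\Big(2\|\rho\|_2+\frac12\|\rho\nabla\rho\|_2\Big)\|d\|_2=\frac52\,\|\rho\|_2\,\|d\|_2 .
\]
Together with \eqref{conf}, this proves the claim.
\end{proof}

In Avkhadiev's normalization, the constants $1$ and $64$ are thus replaced by $3$ and $25$. The first is optimal. We do not claim that the second is.

\medskip
\noindent{\bf Open problem 1.} Determine the supremum of $T(\Omega)/\int_\Omega d^2\,dx$ among simply connected plane domains of finite area.

Long rectangles show that it is at least $1$, and by Proposition \ref{upper} it is at most $25/4$.

\medskip
\noindent{\bf Open problem 2.} For $1\le r<p$ let
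\[
\lambda_{p,r}(\Omega)=\inf\left\{\int_\Omega|\nabla v|^p\,dx:\ v\in C_c^\infty(\Omega),\ \|v\|_{L^r(\Omega)}=1\right\}.
\]
Decide whether balls maximize
\[
\lambda_{p,r}(\Omega)\left(\int_\Omega d^{\frac{pr}{p-r}}\,dx\right)^{\frac{p-r}{r}}
\]
among open sets of finite measure.

This quantity is bounded from above (see \cite{BPZ}). Since $\lambda_{p,1}=T_p^{1-p}$, Theorem \ref{mainthm} gives a positive answer for $r=1$. In the limiting case $r=p$ the integral factor becomes the $p$-th power of the inradius, and the answer is positive by domain monotonicity. Our argument does not cover $1<r<p$, because the trace in \eqref{trace} is then no longer constant.

\end{document}
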